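\documentclass[a4paper]{amsart}
\usepackage[totalwidth=16cm,totalheight=23cm]{geometry}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\begin{document}

\title{Tensor-valued Schl\"afli formulas \\
A complete list of local differential relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlenker and Souam found scalar and vector-valued relations between the first-order variations of the volumes and exterior angles of the faces of a polyhedron. We show that these are the ranks $0$ and $1$ of a family of tensor-valued relations, which goes up to rank $n$ in dimension $n+1$. We then determine, in spherical, hyperbolic and Euclidean space, all linear relations between those variations whose coefficients are local and locally bounded. They form a space of dimension $\binom{2n+2}{n}+\binom{2n+1}{n-1}-1$, of which the scalar and vector-valued formulas account for $n(n+3)$ in non-zero curvature. No invariance, additivity or continuity is assumed, and local boundedness cannot be dropped.
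\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{The Schl\"afli formula.}

Let $P$ be a convex polyhedron in the $(n+1)$-dimensional space of constant curvature $K$, and let $\cF_p$ be the set of its faces of codimension $p$. Write $V$ for the volume, $\theta$ for the exterior dihedral angle, and a prime for a first-order variation. Schl\"afli's formula (see \cite{Mil}) is
$$ \sum_{F\in\cF_2}\theta'(F)V(F)+nKV'(P)=0~. $$
It holds for all polyhedra and all deformations, and each coefficient can be read off the face to which it is attached. Our purpose is to find all the formulas with these two features.

\subsection{The higher and the vector-valued formulas.}

Let $F^*$ be the face dual to $F$, so that $V(F^*)$ is the exterior angle at $F$. Schlenker and Souam \cite{SS1} proved that, for $1\le p\le n-1$,
\begin{equation*}\tag{$S_{p,0}$}
\sum_{F\in\cF_{p+2}}V'(F^*)V(F)+\frac{(n-p)K}{p}\sum_{G\in\cF_p}V'(G)V(G^*)=0~;
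\end{equation*}
see also \cite{Ber}. We denote the classical formula by $(S_{0,0})$. In \cite{SS2} they obtained vector-valued formulas, in which the moment $\pi(F)=\int_Fx\,dv$ appears. Their main result, for $K=\pm1$ and $1\le p\le n-1$, is
\begin{equation*}\tag{$E_p$}
(n-p+1)K\sum_{H\in\cF_p}V(H^*)\Pi_H\pi'(H)
+p\sum_{F\in\cF_{p+2}}V'(F^*)\pi(F)+p\sum_{G\in\cF_{p+1}}V(G)\Pi_G\pi'(G^*)=0~,
\end{equation*}
where $\Pi_F$ is the orthogonal projection onto the linear span $\vect(F)$. There is a simpler formula $(E_0)$ for $p=0$. Pachyli, Prosanov and Winter \cite{PPW} recently gave a discrete proof of its Euclidean version, and used it to settle the weak stress-flex conjecture. It also underlies Winter's proof \cite{Win} of the infinitesimal Stoker conjecture. We know of no earlier extension of these formulas to arbitrary rank, and of no classification.

\subsection{A simple example.}

Rank $2$ first occurs in dimension $3$. Products of vectors denote symmetric tensor products.

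\begin{thm}\label{tm:example}
Let $P\subset S^3$ be a convex polyhedron. For an edge $e$, let $l_e$ be its length, $\theta_e$ its exterior dihedral angle, $v_e,\bar v_e$ its endpoints, and $w_e,\bar w_e$ the outer unit normals of the two adjacent faces. Every first-order deformation satisfies
$$ \sum_e\theta_e'\,\frac{(v_e^2+\bar v_e^2)\cos l_e-2v_e\bar v_e}{\sin l_e}
+\sum_e l_e'\,\frac{(w_e^2+\bar w_e^2)\cos\theta_e-2w_e\bar w_e}{\sin\theta_e}=0~. $$
\end{thm}

This is the case $(S_{0,2})$ of Theorem \ref{tm:tensor} below. It adds nine scalar equations to the ten given in this dimension by \cite{SS1,SS2}.

\subsection{Some definitions.}

Let $n\ge1$, $K\in\{-1,0,1\}$ and $W=\R^{n+2}$. The space form $M$ is the component of $\{x_0^2+K(x_1^2+\dots+x_{n+1}^2)=1\}$ which contains $o=(1,0,\dots,0)$. A {\it polyhedron} is the convex hull of a finite subset of $M$ (of an open hemisphere if $K=1$); it can have any dimension. Faces are non-empty and include the polyhedron itself. We write $E\lessdot F$ if $E$ is a facet of $F$, and $\nu(E,F)\in W$ is then the outer unit normal to $E$ in $F$. A {\it deformation} is a smooth motion of the vertices which preserves the combinatorial type. A point has volume $1$.

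To treat the three geometries together, we place dual faces in $W^*$. For $\phi,\psi\in W^*$ put
$$ \phi^\sharp=(K\phi_0,\phi_1,\dots,\phi_{n+1})\in W~,\qquad
\langle\phi,\psi\rangle=\psi(\phi^\sharp)~,\qquad q(\phi)=\langle\phi,\phi\rangle~. $$
For $x\in M$, the map $\sharp$ is an isometry from $x^\perp=\{\phi:\phi(x)=0\}$ onto $T_xM$. If $F$ is a face of $G$, its {\it normal cone} is
$$ N(F,G)=\{\phi\in W^*:\ \phi=0\text{ on }F,\ \phi\le0\text{ on }G,\ \phi^\sharp\in\vect(G)\}~. $$
The unit vectors of this cone form the {\it dual face} $F^*_G$, a spherical polyhedron, and $F^*=F^*_P$.

\begin{df}
The tensors $\pi_r(F)\in W^{\otimes r}$ of a polyhedron $F$ are
$$ \pi_1(F)=\pi(F)=\int_Fx\,dv~,\qquad \pi_{r+1}(F)=\sum_{E\lessdot F}\pi_r(E)\otimes\nu(E,F)~. $$
The tensors $\pi_r(F^*)$ are defined in the same way, and are carried to $W^{\otimes r}$ by $\sharp$.
\end{df}

We will see that these tensors are symmetric. They vanish for $r>\dim F+1$.

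\subsection{The tensor-valued formulas.}

\begin{thm}\label{tm:tensor}
Let $P\subset M$ be a polyhedron of dimension $n+1$. For $0\le p\le n-1$ and $1\le r\le n-p$, every deformation of $P$ satisfies
\begin{equation*}\tag{$S_{p,r}$}
\sum_{F\in\cF_{p+2}}V'(F^*)\,\pi_r(F)+(-1)^r\sum_{G\in\cF_{p+r}}V'(G)\,\pi_r(G^*)=0~.
\end{equation*}
\end{thm}

The curvature does not appear, and only volumes are differentiated. The case $r=1$ is the result of \cite{SS2}: we check in Section \ref{sec:appl} that $(E_p)$ reduces to $(S_{p,1})$ after a cancellation.

\subsection{There are no other formulas.}

\begin{df}
A {\rm local Schl\"afli formula} is a pair of real functions $A,B$, each depending on a face and its dual face, such that
\begin{equation}\label{eq:local}
\sum_{\dim F\le n-1}B(F,F^*)\,V'(F^*)=\sum_{\dim G\ge1}A(G,G^*)\,V'(G)
\end{equation}
for every deformation of every polyhedron $P\subset M$ of dimension $n+1$. It is {\rm tame} if, when $P$ ranges over the $(n+1)$-dimensional simplices, the $B(F,F^*)$ are locally bounded functions of the vertices of $P$.
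\end{df}

\begin{thm}\label{tm:complete}
Let $K=\pm1$. The tame local Schl\"afli formulas are exactly the linear combinations of the components of the formulas $(S_{p,r})$, for $0\le p\le n-1$ and $0\le r\le n-p$. They form a space of dimension
$$ \binom{2n+2}{n}+\binom{2n+1}{n-1}-1~. $$
\end{thm}

In dimensions $2,3,4,5$ this number is $4,19,76,293$, while ranks $0$ and $1$ give $n(n+3)=4,10,18,28$. Tameness cannot be omitted: Proposition \ref{pr:wild} gives further formulas in every sphere of dimension at least $3$. Hug, Schneider and Schuster \cite{HSS} proved a completeness theorem in a similar spirit, for the linear relations between the Minkowski tensors of a convex body.

\subsection{The Euclidean space.}

For $K=0$ more components of $(S_{p,r})$ become trivial, and other formulas take their place. The simplest one is
$$ \frac12\sum_{F\in\cF_2}\theta'(F)\int_F|x-o|^2dv=\sum_{G\in\cF_1}s(G,P)V'(G)-nV'(P)~, $$
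where $s(E,G)=\langle x-o,\nu(E,G)\rangle$ for any $x\in E$. They are all given in Section \ref{ssec:list}.

\begin{thm}\label{tm:euclid}
For $K=0$, the tame local Schl\"afli formulas are spanned by the formulas of Section \ref{ssec:list}. Their space has the same dimension as for $K=\pm1$.
\end{thm}

\subsection{The method, and some consequences.}

Section \ref{sec:diff} produces a Schl\"afli formula from any Minkowski-type relation whose coefficients satisfy a commutation equation. Section \ref{sec:loc} shows that every local formula arises in this way, and Section \ref{sec:comm} solves the commutation equation. The theorems follow in Section \ref{sec:proofs}. We then extend $(S_{p,r})$ to non-convex polyhedra, and characterize the scalar formulas by their invariance.

\section{Low-dimensional examples}

\subsection{3-dimensional polyhedra.}

For $K\ne0$ there are two scalar formulas, two vector-valued ones, and the nine components of the trace-free formula $(S_{0,2})$. In $S^3$ the last one has a symplectic explanation. The exterior derivative of the classical formula is the known identity $\sum_edl_e\wedge d\theta_e=0$ (see \cite{Sch}). The projective deformation generated by a symmetric matrix $X$ has $l_e'=\langle X,\pi_2(e)\rangle$ and $\theta_e'=-\langle X,\pi_2(e^*)\rangle$. Contracting the identity with this deformation gives Theorem \ref{tm:example}.

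\subsection{Dimension four.}

For $K\neq0$ the ranks $0,1,2,3$ contribute $3$, $3\cdot5$, $2\cdot14$ and $30$ equations. In Euclidean space $\pi_2(F)$ is $V(F)$ times the metric tensor of $F$, so that $\pi_3(F)=-\sum_{E\lessdot F}V(E)\nu(E,F)^3$. The formula of rank $3$ in $\R^4$ therefore reads
$$ \sum_f\theta'(f)\sum_{e\lessdot f}l_e\,\nu(e,f)^3+\sum_el_e'\,\pi_3(e^*)=0~, $$
where $f$ runs over the $2$-faces and $e$ over the edges.

\section{Polyhedral differential formulas}\label{sec:diff}

We work face by face with the divergence theorem, as Alexander \cite{Ale} did for the Euclidean Schl\"afli formula; compare \cite{PPW,Win} for $(E_0)$. Convolution on the face lattice is a standard tool for angle sums, see \cite{McM1,BMS}.

\subsection{Notations.}

For functions $f,g$ of a pair (face, polyhedron) and a function $b$ of a polyhedron, put
$$ (f*g)(F,H)=\sum_{F\subset G\subset H}f(F,G)\otimes g(G,H)~,\qquad
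(b*g)(H)=\sum_{G\subset H}b(G)\otimes g(G,H)~, $$
where $G$ runs over faces of $H$. A function is taken to be zero in the dimensions where it has not been defined. The product is associative, and $f^r$ is the $r$-th convolution power.

If $E\lessdot F$, let $\phi(E,F)$ be the unit generator of $N(E,F)$, so that $\phi^\sharp=\nu$. Let $\theta(F,H)=V(F_H^*)$ when $\dim H=\dim F+2$. Let $\gamma(F,G)$ be the volume of the part of $N(F,G)$ in the unit ball. Thus $\gamma(P,P)=1$, and $\gamma(G,P)=V(G^*)/p$ for $G\in\cF_p$.

A {\it cone} is a pointed polyhedral cone in a Euclidean space. Cones in $W^*$ are always assumed to lie in some $x^\perp$. If $D$ is a facet of a cone $N$, then $u(D,N)$ is its {\it inner} unit normal in $N$. For a cone of dimension $r$, set
$$ h_r(N)=\sum_{\{0\}=N_0\lessdot\dots\lessdot N_r=N}u(N_0,N_1)\otimes\dots\otimes u(N_{r-1},N_r)~. $$
For a function $a$ of cones we write $a(F,G)=a(F_G^*)=a(N(F,G))$.

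\begin{lemma}\label{lm:sym}
\begin{enumerate}
\item $h_r$ is symmetric, and $\phi^r(F,G)=h_r(N(F,G))$ if $\dim G=\dim F+r$.
\item $\pi_r=\pi*\nu^{r-1}$ is symmetric, and $(V*\nu)(G)=-K\dim(G)\,\pi(G)$.
\item $\int_{F_P^*}\psi\,dv(\psi)=(\phi*\gamma)(F,P)$, and $\pi_r(F_P^*)=(-1)^{r-1}(\nu^r*\gamma)(F,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two flags which differ only in $N_i$ give two orthonormal bases of the same plane, with opposite orientations. So their sum is symmetric in the factors $i$ and $i+1$. The facets of $N(F,G)$ are the cones $N(H,G)$ with $F\lessdot H$, and their inner normals are the $\phi(F,H)$. This gives the second statement.

(2) The restriction to $G$ of $\lambda\in W^*$ satisfies $\Delta\lambda=-K\dim(G)\lambda$, and its normal derivative along a facet $E$ is the constant $\lambda(\nu(E,G))$. The divergence theorem gives the value of $V*\nu$. Green's formula for two such functions shows that $\pi*\nu$ is symmetric (compare the Green--Minkowski relations of \cite{McM2}). Together with (1), this proves that $\pi_r$ is symmetric.

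(3) The outer normal has zero integral over the boundary of the part of $N(F,P)$ in the unit ball. This is the first identity. The second follows by induction from $\pi_{r+1}(F^*_P)=-\sum_{F\lessdot H}\pi_r(H^*_P)\otimes\nu(F,H)$ and from (1).
\end{proof}

\subsection{First variations.}

Consider a deformation of a polyhedron $P$ of any dimension, and a face $D$. Let $x\in\vect(D)$, and let $\psi\in W^*$ vanish on $D$. Extend them to smooth families with the same properties, and put
$$ f_D(x,\psi)=\psi(x')=-\psi'(x)~. $$
The two expressions show that this bilinear form depends on neither extension. If $D\subset G$, then $f_D$ and $f_G$ agree wherever both are defined.

\begin{lemma}\label{lm:var}
We have
\begin{align}
V'(F)&=\sum_{D\lessdot F}f_D(\pi(D),\phi(D,F))~,\label{eq:dV}\\
\theta'(F,H)&=\sum_{F\lessdot G\lessdot H}f_G(\nu(F,G),\phi(G,H))~,\label{eq:dtheta}\\
V'(F_P^*)&=(\theta'*\gamma)(F,P)~.\label{eq:dVstar}
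\end{align}
\end{lemma}

\begin{proof}
The first variation of the volume of a totally geodesic domain is the integral over its boundary of the outward velocity. For $F$ this is \eqref{eq:dV}. For $F_P^*$, the outward velocity at a point $\psi$ of the facet $G_P^*$ is $-\psi'(\nu(F,G))=f_G(\nu(F,G),\psi)$. By Lemma \ref{lm:sym}(3),
$$ V'(F_P^*)=\sum_{F\lessdot G\lessdot H}f_G(\nu(F,G),\phi(G,H))\,\gamma(H,P)~. $$
The case $\dim P=\dim F+2$ is \eqref{eq:dtheta}, and the general case is then \eqref{eq:dVstar}.
\end{proof}

\subsection{From Minkowski relations to Schl\"afli formulas.}

\begin{df}
Let $0\le k\le n-1$. Let $b$ be a real function on the $k$-dimensional polyhedra, and $a$ a real function on the cones in $W^*$ of dimension at most $k+1$. We call $(b,a)$ a {\rm $k$-pair} if
\begin{align*}
b*\nu&=\pi*a &&\text{on all polyhedra of dimension }k+1~,\tag{M}\\
\phi*a&=a*\phi &&\text{on all pairs $(D,P)$ with }\dim P=k+2~.\tag{C}
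\end{align*}
\end{df}

\begin{lemma}\label{lm:key}
Suppose that $(b,a)$ satisfies {\rm (M)}. For every deformation of a polyhedron $P$ of dimension $k+2$,
$$ (b*\theta'-V'*a)(P)=\sum_{D\subsetneq P}f_D\big(\pi(D),(a*\phi-\phi*a)(D,P)\big)~. $$
\end{lemma}

\begin{proof}
By \eqref{eq:dtheta} and (M),
$$ (b*\theta')(P)=\sum_{G\lessdot P}f_G((b*\nu)(G),\phi(G,P))
=\sum_{D\subset G\lessdot P}a(D,G)f_D(\pi(D),\phi(G,P))~. $$
By \eqref{eq:dV}, $(V'*a)(P)=\sum_{D\lessdot F}f_D(\pi(D),\phi(D,F))\,a(F,P)$. Subtract the two identities.
\end{proof}

\begin{prop}\label{pr:pair}
Every $k$-pair gives a local Schl\"afli formula:
\begin{equation}\label{eq:pair}
\sum_{\dim F=k}b(F)V'(F^*)=\sum_{\dim G\ge1}V'(G)\sum_{\substack{H\supset G\\ \dim H=k+2}}a(G,H)\gamma(H,P)~.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lm:key} and (C) give $(b*\theta')(H)=(V'*a)(H)$ for each face $H$ of dimension $k+2$. Multiply by $\gamma(H,P)$, sum over $H$, and use \eqref{eq:dVstar}. The inner sum in \eqref{eq:pair} depends only on $G^*$.
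\end{proof}

\subsection{The list of formulas.}\label{ssec:list}

We view $T\in S^rW$ either as a symmetric $r$-linear form or as a homogeneous polynomial on $W^*$. A function of cones is {\it standard} if, in each dimension $r$, it has the form $N\mapsto T_r(h_r(N))$ for some symmetric $r$-linear form $T_r$. Standard functions satisfy (C), because $\phi^{r+1}$ is symmetric.

By Lemma \ref{lm:sym}(2), the following are $k$-pairs. A tensor-valued pair stands for all its components, and $\phi^0$ is the indicator function of the zero cone.
\begin{equation}\label{eq:list}
\big(V,\,-(k+1)K\phi^0\big)~,\qquad (\pi_r,\,\nu^r)\quad(1\le r\le k+1)~.
\end{equation}
For the second family, (M) is the symmetry of $\pi_{r+1}$.

Suppose now that $K=0$. Then $s(E,G)=-\phi(E,G)(o)$, so that $s*\nu=\nu*s$. Let $I(F)=\frac12\int_F|x-o|^2dv$. Green's formula for $\frac12|x-o|^2$ and an affine function gives
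$$ (I*\nu)(G)=(\pi*s)(G)-\dim(G)\,\pi(G)~. $$
Convolving on the right with $s^j$, we obtain the additional $k$-pairs
\begin{equation}\label{eq:list-e}
(\pi_r*s^j,\ \nu^r*s^j)\quad(r\ge1,\ r+j\le k+1)~,\qquad
\big(I*s^j,\ s^{j+1}-(k+1-j)s^j\big)\quad(0\le j\le k)~.
\end{equation}

Let $\cS_k$ be the span of the pairs \eqref{eq:list}, together with \eqref{eq:list-e} if $K=0$. For $(b,a)\in\cS_k$, the function $a$ is standard and the formula \eqref{eq:pair} is tame. These formulas, for $0\le k\le n-1$, are the ones meant in Theorem \ref{tm:euclid}.

\section{Localization of a Schl\"afli formula}\label{sec:loc}

In this section $(A,B)$ is an arbitrary local Schl\"afli formula. We apply it to polyhedra which have most of their faces in common, so that most terms cancel.

\subsection{Separating the variables.}

\begin{lemma}\label{lm:sep}
$A(G,G^*)$ depends only on $G^*$, and $B(F,F^*)$ depends only on $F$.
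\end{lemma}

\begin{proof}
We use the same argument twice, first for $A$ and then for $B$. In the first case let $R=P$. In the second, let $R$ be the set of rays of $W^*$ which are non-positive on $P$; its proper faces are the $F^*$. In an affine chart $R$ is a convex polytope. For a face $G$ of $R$ of positive dimension, with $G\ne R$ in the second case, let $c(G,G^*)$ be the coefficient of $V'(G)$. We must show that it depends only on $G^*$.

The formula is a sum of terms attached to the faces of $R$, each determined by the face, its dual face and their motion. In the second case this also applies to the term $AV'(P)$: its coefficient is by then known to be constant, and \eqref{eq:dV} splits $V'(P)$ into terms attached to the vertices of $R$. In both cases the class of polytopes $R$ is stable under small changes in the Hausdorff distance. If $R_1,R_2$ are in the class and have a common interior point, then every polytope between $R_1\cap R_2$ and $R_1$ is in the class.

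\step{Roundings} A {\it cap} at a vertex $v$ is the intersection of $R$ with an open half-space containing $v$ and no other vertex. A {\it rounding} at $v$ is a polytope $\tilde R\subset R$, equal to $R$ outside a compact part of a small cap, with the following property. For the faces $G\ni v$ as above, put $\tilde G=G\cap\tilde R$; then the numbers $V'(\tilde G)$ can be prescribed arbitrarily by a deformation of $\tilde R$ which is supported in the cap and fixes the dual faces $\tilde G^*=G^*$.

Roundings exist in arbitrarily small caps. Take $v$ as origin, a linear form $\lambda$ positive on $R\setminus\{v\}$, and $\delta>0$ such that $\delta|z|^2\le\lambda(z)/2$ on $R$. For small $\epsilon$, choose in the relative interior of each $G\ni v$ a point $z_G$ of the sphere $\lambda(z)-\delta|z|^2=\epsilon$. The convex hull of these points and of $R\cap\{\lambda\ge3\epsilon\}$ lies in the ball bounded by that sphere, so each $z_G$ is one of its vertices. Cut off each $z_G$ by a nearby hyperplane. Translating the hyperplane at $z_G$ changes $V(\tilde G)$ at a non-zero rate, and does not affect $\tilde H$ unless $H\supset G$. The resulting matrix is triangular and invertible.

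If two polytopes share a cap, round them in the same way, apply the same deformations, and subtract the two formulas. We find that {\it each face $\tilde G$ has the same coefficient in the two rounded polytopes}.

\step{The coefficients of rounded faces} Let $v,w$ be distinct vertices of $G$, and choose roundings at $v$ and $w$ in disjoint caps. By the previous statement, the coefficient of $G$ after either rounding equals its coefficient after both. So this number $\bar c(G,R)$ depends neither on the vertex nor on the small rounding. By the same statement, it is determined by the germ of $R$ at any one vertex of $G$. In particular it does not change when $R$ is intersected with a half-space whose interior meets $G$, since that interior contains a vertex of $G$.

Suppose that faces $G_1$ of $R_1$ and $G_2$ of $R_2$ have the same dual face and a common relative interior point. Then $R_1\cap R_2$ is obtained from either polytope by a sequence of such intersections, so $\bar c(G_1,R_1)=\bar c(G_2,R_2)$. The relative interiors of all faces with a given dual face form an open cover of a connected space, namely a totally geodesic subspace of $M$ or a sphere, of positive dimension. Hence $\bar c(G,R)=\bar c(G^*)$.

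\step{The coefficients of all faces} We prove that $c(G_0,G_0^*)=\bar c(G_0^*)$ by induction on $\dim G_0$. Let $R_1$ be obtained by rounding $R$ at all vertices outside $G_0$. Let $R_2$ be obtained by rounding $R_1$ at a vertex $v$ of $G_0$. With $\lambda$ as above, deform $R_1$ by $z\mapsto z/(1+t\lambda(z))$. This preserves its germ at $v$, so we can deform $R_2$ in the same way while keeping the rounding at $v$ fixed. The difference of the two formulas is
$$ \sum_{G\ni v}\big(c(G,G^*)-\bar c(G^*)\big)V'(G)=0~, $$
where $G$ runs over faces of $R_1$. Those not contained in $G_0$ have been rounded, so their terms vanish. The terms of the proper faces of $G_0$ vanish by induction. Since $V'(G_0)<0$, the claim follows.
\end{proof}

From now on we write $A(G^*)$ and $B(F)$, and regard $A$ as a function of cones.

\subsection{A Minkowski relation.}

\begin{lemma}\label{lm:mink}
For every polyhedron $Q$ of dimension $n$,
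\begin{equation}\label{eq:mink}
\sum_{F\subsetneq Q}B(F)\,\pi(F_Q^*)=\sum_{G\subset Q}A(G_Q^*)\,\pi(G)~.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a unit form vanishing on $Q$, and let $\mu$ be a form positive on $Q$. For small $\epsilon>0$, the rays through the points $y-\tau\psi^\sharp$, with $y\in Q$ and $0\le\tau\le\epsilon\mu(y)$, define a right prism $P$ with base $Q$. Its face $\hat G$ over a face $G$ of $Q$ has $N(\hat G,P)=N(G,Q)$.

Let $\lambda\in W^*$. Move the base to the hyperplane $\psi-t\lambda=0$, and fix the hyperplanes of the other facets. Then $f_D=0$ unless $D\subset Q$. For $D\subset Q$ we have $f_D(x,\psi)=\lambda(x)$, while $f_D(x,\cdot)$ vanishes on $N(D,Q)$. By Lemma \ref{lm:var}, the only volumes which vary to first order are given by
$$ V'(\hat G)=\lambda(\pi(G))~,\qquad V'(F_P^*)=\lambda\big((\nu*\gamma)(F,Q)\big)=\lambda(\pi(F_Q^*)) $$
for faces $F,G$ of $Q$. Substitute these in \eqref{eq:local}.
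\end{proof}

\subsection{Restriction to subspaces.}

Let $L\subset M$ be a totally geodesic subspace of dimension $m\ge2$. We say that a pair of functions $A(G^*),B(F)$ {\it holds in $L$} if:
\begin{itemize}
\item $\sum B(F)V'(F_P^*)=\sum A(G_P^*)V'(G)$ for all $m$-dimensional $P\subset L$ and all {\it projective} deformations, that is, those induced by paths in $\mathrm{GL}(\vect(L))$;
\item \eqref{eq:mink} is true for all $(m-1)$-dimensional $Q\subset L$.
\end{itemize}
Our pair holds in $M$. The next proof uses the rule for gluing dual faces from \cite[Section 6]{SS2}.

\begin{lemma}\label{lm:restr}
Suppose that $(A,B)$ holds in $L$, with $m\ge3$, and let $L_1$ be a hyperplane of $L$. There are a function $A_1$ and constants $c_j>0$ such that $A_1$ and $B_1(F)=c_{\dim F}B(F)$ form a pair which holds in $L_1$.
\end{lemma}

\begin{proof}
Let $\psi$ be a unit form vanishing on $L_1$, with $\psi^\sharp\in\vect(L)$. Let $Q\subset L_1$ have dimension $m-1$ or $m-2$. Let $\phi_i$ be the forms $\phi(E,Q)$ of its facets, and let $\mu$ be a form positive on $Q$. For small $\epsilon$, the rays through the points
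$$ y+\tau\psi^\sharp~,\qquad y\in Q~,\quad|\tau|\le\epsilon\mu(y)~,\quad|\tau|\le-\phi_i(y)\ \text{ for all }i~, $$
define a polyhedron $P$. Put $P_\pm=P\cap\{\pm\psi\ge0\}$, so that $P_+\cap P_-=Q$. If $\dim Q=m-1$, extend a given projective deformation of $Q$ to $L$ and use the first identity. If $\dim Q=m-2$, use the second. In both cases add the identities for $P_+$ and $P_-$, and subtract the one for $P$.

The terms of $P_+$, $P_-$ and $P$ themselves cancel, by additivity of $V$ and $\pi$. Any other face not contained in $Q$ belongs to $P$ and to exactly one of $P_\pm$, with the same dual face, so its terms cancel too.

A proper face $F$ of $Q$ is a face of all three polyhedra. If $N=N(F,Q)$ has unit generators $\phi_i$, $i\in J$, then $N_0=N(F,P)$ is generated by the forms $\phi_i\pm\psi$, $i\in J$, and $N_\pm=N(F,P_\pm)=N_0\mp\R_+\psi$. These cones depend only on $N$ and $\psi$. So the right-hand side has the required form, with
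$$ A_1(N)=A(N_+)+A(N_-)-A(N_0)~,\qquad A_1(\{0\})=A(\R_+\psi)+A(-\R_+\psi)~. $$

Throughout the deformation, $N_+\cap N_-=N_0$ and $N_+\cup N_-=N\oplus\R\psi$. Put $j=\dim F$ and $c_j=\int_{-\pi/2}^{\pi/2}\cos^{m-2-j}t\,dt$. Integration over the suspension of $F_Q^*$ gives
\begin{align*}
V(F_{P_+}^*)+V(F_{P_-}^*)-V(F_P^*)&=c_jV(F_Q^*)&&\text{if }\dim Q=m-1~,\\
\pi(F_{P_+}^*)+\pi(F_{P_-}^*)-\pi(F_P^*)&=c_j\pi(F_Q^*)&&\text{if }\dim Q=m-2~.
\end{align*}
In the second case the two terms $\pm B(Q)\psi^\sharp$ cancel. So the left-hand side also has the required form.
\end{proof}

\subsection{The coefficient of lowest dimension.}

Let $v$ be a vertex of a polyhedron $Q$. For a form $\lambda$ which is positive at $v$ and negative at the other vertices, and for a face $G\ni v$, put
$$ G_\lambda=G\cap\{\lambda\ge0\}~,\qquad J_G(\lambda)=\lambda(\pi(G_\lambda))~. $$

\begin{lemma}\label{lm:indep}
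The functions $J_G$, for $G\ni v$, are linearly independent.
\end{lemma}

\begin{proof}
Fix $\lambda_0$ with $\lambda_0(v)=1$, and let $\ell\in v^\perp$ be positive on $Q\setminus\{v\}$. If $d=\dim G$ and $T_vG$ is the tangent cone, then
$$ \lim_{\epsilon\to0}\epsilon^{-d-1}J_G(\epsilon\lambda_0-\ell)=\int_{T_vG}(1-\ell)_+=\frac1{(d+1)!}\int_{T_vG}e^{-\ell}~. $$
In a non-trivial linear relation, consider the faces of lowest dimension which occur. The Lebesgue measures of their tangent cones are mutually singular. We would thus obtain a non-zero signed measure whose Laplace transform vanishes on an open set, which is impossible.
\end{proof}

The faces of $Q_\lambda$ which do not contain $v$ lie in $\{\lambda=0\}$. So, for any function $a$ of cones,
\begin{equation}\label{eq:recover}
\lambda\big((\pi*a)(Q_\lambda)\big)=\sum_{G\ni v}a(G,Q)J_G(\lambda)~.
\end{equation}
By the lemma, the values of $\pi*a$ on finitely many $Q_\lambda$ determine these numbers $a(G,Q)$. In particular, in a $k$-pair, $b$ determines $a$.

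\begin{prop}\label{pr:lowest}
Let $0\le k\le n-1$. Suppose that $B$ vanishes in dimensions less than $k$, and let $b$ be its restriction to dimension $k$. Then $b$ is part of a $k$-pair $(b,a)$. If the formula is tame, $a$ is locally bounded on the simplicial cones of each $x^\perp$.
\end{prop}

\begin{proof}
Let $L$ be a subspace of dimension $k+2$. Apply Lemma \ref{lm:restr} repeatedly, and divide by a positive constant. We get a function $a_L$ such that $(b,a_L)$ satisfies (M) in $L$, and such that $b*\theta'=V'*a_L$ for projective deformations of $(k+2)$-dimensional polyhedra in $L$.

We first show that $a_L(N)$ does not depend on $L$. Let $r=\dim N\le k+1$, and let $Z\subset M$ be the common zero set of the elements of $N$. The subspaces $L$ in which $N$ occurs as a normal cone are given by $\vect(L)=\vect(N^\sharp)\oplus\vect(Y)$, where $Y$ is a subspace of $Z$ of dimension $k+2-r\ge1$. Suppose that $Y_1$ and $Y_2$ meet in a hyperplane of both. Then $N=N(G,Q)$ for a $(k+1)$-dimensional $Q\subset L_1\cap L_2$, so $a_{L_1}(N)=a_{L_2}(N)$ by (M) and \eqref{eq:recover}. Any two subspaces $Y$ are joined by a chain of such steps, obtained by exchanging spanning points one at a time. So there is a single function $a$, and $(b,a)$ satisfies (M).

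Next let $P$ have dimension $k+2$, let $v$ be a vertex of $P$, and let $y\in\vect(P)$. Deform $P_\lambda$ by $x\mapsto x+t\lambda(x)y$, so that $f_D(x,\psi)=\lambda(x)\psi(y)$. Put $\zeta_D=(a*\phi-\phi*a)(D,P)$. Lemma \ref{lm:key} gives $\sum_{D\ni v}J_D(\lambda)\zeta_D(y)=0$, and so $\zeta_D(y)=0$ by Lemma \ref{lm:indep}. Taking $y=\zeta_D^\sharp$ gives $\zeta_D=0$. This proves (C).

Finally, suppose that $b$ is locally bounded on simplices, and let $Q$ be a $(k+1)$-simplex. Choose forms $\lambda_i$ for which the square matrix $(J_G(\lambda_i))$ is invertible. It remains invertible for nearby simplices, and the $Q_{\lambda_i}$ are simplices. By (M) and \eqref{eq:recover}, $a(G,Q)$ is locally bounded in $Q$. Every simplicial cone of dimension at most $k+1$ is of the form $N(G,Q)$, where locally $Q$ can be chosen to depend continuously on the cone.
\end{proof}

\section{The commutation equation}\label{sec:comm}

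Write $C=N(D,P)$ in equation (C). The forms $\phi(G,P)$, for $D\subset G\lessdot P$, are the unit generators $v$ of the extreme rays of $C$. The cone $N(D,G)$ is the orthogonal projection $C/v$ of $C$ along $v$. So the restriction $c$ of $a$ to the $r$-dimensional cones of $x^\perp$ satisfies
\begin{equation}\label{eq:comm}
\sum_{N\lessdot C}c(N)\,u(N,C)=\sum_vc(C/v)\,v\qquad\text{for all cones $C$ of dimension }r+1~.
\end{equation}
We solve this equation in a Euclidean space $\R^m$, whose quadratic form is still called $q$, and then let $x$ vary.

\subsection{Cones in a Euclidean space.}

An {\it orthant} is a cone generated by orthonormal vectors $u_1,\dots,u_r$. On it, $T(h_r)$ takes the value $r!\,T(u_1,\dots,u_r)$.

\begin{lemma}\label{lm:kernel}
Let $T$ be a symmetric $r$-linear form on $\R^m$, with $m\ge r$. The following are equivalent: $T(h_r)$ vanishes on all $r$-dimensional cones; it vanishes on all $r$-dimensional orthants; $q$ divides $T$.
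\end{lemma}

\begin{proof}
Each of the first two conditions says that $T$ vanishes on orthonormal $r$-tuples. The forms with this property make up a proper $\mathrm{O}(m)$-invariant subspace, which contains the multiples of $q$. The quotient of the space of all forms by the multiples of $q$ is the space of harmonic polynomials of degree $r$, which is irreducible under $\mathrm{O}(m)$.
\end{proof}

\begin{prop}\label{pr:comm}
Let $m\ge r+1$, and let $c$ be a function on the $r$-dimensional cones of $\R^m$ which satisfies \eqref{eq:comm} and is locally bounded on simplicial cones. Then $c$ is standard.
\end{prop}

\begin{proof}
The case $r=0$ is trivial, and we argue by induction on $r$. We allow complex values.

\step{Step 1: additivity} Let $N$ have dimension $r$ and span $U$. Suppose that the hyperplane orthogonal to $y\in U$ cuts $N$ into two $r$-dimensional cones $N_\pm$. Take a unit vector $w\perp U$, and put $z=y+w$, $C=N+\R_+z$ and $C_\pm=C\cap\{\pm\langle z,\cdot\rangle\ge0\}$. Add \eqref{eq:comm} for $C_+$ and $C_-$, subtract it for $C$, and take the scalar product with $z$.

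On the right, the generators orthogonal to $z$ contribute nothing, and the others cancel. On the left, the two terms of the common facet cancel, and the facets whose span contains $z$ contribute nothing. What remains is $c(N_+)+c(N_-)=c(N)$.

Given finitely many $r$-dimensional cones in $U$, we can cut them along all their facet hyperplanes. It follows that $c$ respects every linear relation which holds almost everywhere between their indicator functions. In particular $c$ is determined by its values on simplicial cones.

\step{Step 2: a projection formula} Let $N$ be simplicial, and let $y\in U$ and $w\perp U$ be unit vectors. Let $R_t$ be the rotation in their plane which takes $w$ to $v_t=w\cos t+y\sin t$, where $|t|<\pi/2$. Let $N_t\subset U$ be the image of $N$ under multiplication of the $y$-coordinate by $\cos t$. The cone $C=N+\R_+v_t$ has $C/v_t=R_tN_t$. For $D\lessdot N$, the inner normal of its facet $D+\R_+v_t$ is a positive multiple of $u(D,N)-\sigma_Dw$, where $\sigma_D=\langle y,u(D,N)\rangle\tan t$. So the $w$-component of \eqref{eq:comm} is
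\begin{equation}\label{eq:proj}
c(N)=\cos t\;c(R_tN_t)+\sum_{D\lessdot N}\frac{\sigma_D}{\sqrt{1+\sigma_D^2}}\;c(D+\R_+v_t)~.
\end{equation}
For $r=1$, identify rays with unit vectors. Then \eqref{eq:proj} says that $c(e_1\cos t+e_2\sin t)=c(e_1)\cos t+c(e_2)\sin t$ for all orthonormal $e_1,e_2$ and $|t|<\pi/2$. So $c$ is linear on each plane, hence linear. From now on $r\ge2$.

\step{Step 3: continuity} Call $N\mapsto R_tN_t$ a move of angle $t$; it is the orthogonal projection from $U$ to $R_tU$. By \eqref{eq:proj} it changes $c$ by $O(t)$, locally uniformly. To prove that $c$ is continuous on simplicial cones, it is thus enough to reach every simplicial cone close to $N$ by a bounded number of small moves.

Using principal angles, at most $r$ small moves carry $U$ to any nearby subspace. A move followed by the move back to $U$ multiplies one coordinate by $\cos^2t$. So, up to a scalar, $2r$ small moves realize any positive definite symmetric map of $U$ close to the identity. Finally, every linear map close enough to the identity is a product of three such maps. Indeed, if $S$ is a positive diagonal matrix with distinct entries, the product of three symmetric matrices is a submersion at $(S,1,S^{-1})$, and $S$ can be taken arbitrarily close to $1$.

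\step{Step 4: a rotation-invariant solution vanishes} This step uses signed orthoscheme decompositions and averaging, as in Lotz's proof \cite{Lot} of the spherical Hadwiger theorem; see also \cite{Kno,WW}.

We first show that $c$ is bounded on simplicial cones. Cutting by a fixed fine hyperplane arrangement and triangulating divides such a cone into a bounded number of simplicial cones of angular diameter less than $\pi/4$. So we may assume that $N$ has this property. There is a constant $\eta=\eta(r)>0$ and a unit vector $z\in U$, within $\pi/4$ of a generator of $N$, such that $|\langle z,u(D_1,D_2)\rangle|\ge\eta$ for all faces $D_1\lessdot D_2$ of $N$. Indeed, for small $\eta$ the excluded strips have small total measure.

Each flag of $N$, with normals $u_1,\dots,u_r$, gives the cone generated by the projections $z_j=\sum_{i\le j}\langle z,u_i\rangle u_i$ of $z$ onto the spans of its faces. These cones lie in a compact family of simplicial cones which does not depend on $N$. In the affine chart $\langle z,\cdot\rangle=1$, a simplex is almost everywhere the signed sum of the pyramids over its facets from any point of its affine span. Iterating this shows that $N$ is a signed sum of the $r!$ cones above. By Step 1, $\sup|c|<\infty$ on simplicial cones.

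Now let $c$ be invariant under $\SO(m)$, hence under $\mathrm{O}(m)$ since $r<m$. Take $t=\pi/3$ in \eqref{eq:proj}, and average over the unit vectors $y\in U$. Reflecting $y$ in the span of $D$ preserves $c(D+\R_+v_t)$ and changes the sign of $\sigma_D$. So the sum over $D$ has mean zero. Hence $\sup|c|\le\frac12\sup|c|$, and $c=0$.

\step{Step 5: restriction to hyperplanes} For a matrix coefficient $\chi$ of an irreducible representation $\rho$ of $\SO(m)$, put $c_\chi(N)=\int\chi(g)c(g^{-1}N)\,dg$. This is again a solution, continuous on simplicial cones. By the Peter--Weyl theorem, $c$ is a pointwise limit of finite sums of such functions. Standard functions form a finite-dimensional space, so it is enough to show that each $c_\chi$ is standard. By Step 4 we may assume that $\rho$ is non-trivial.

The functions $c_\chi$ attached to $\rho$ form a finite-dimensional space $\cV$, and from now on $c$ denotes any element of $\cV$. This space is stable under the derivatives $Xc(N)=\frac{d}{dt}c(e^{tX}N)|_{t=0}$, for $X\in\mathfrak{so}(m)$. Let $X_{ij}$ generate the rotations in the coordinate planes of an orthonormal basis. The Casimir operator $-\sum_{i<j}X_{ij}^2$ acts on $\cV$ by a scalar $\omega>0$.

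Fix a unit vector $w$, and let $H$ be the hyperplane orthogonal to it. Apply \eqref{eq:comm} to the cones $N+\R_+w$ with $N\subset H$, and project onto $H$. This shows that $D\mapsto c(D+\R_+w)$ solves \eqref{eq:comm} in $H$, with $r-1$ in place of $r$. By induction there is a form $T_w$ such that
\begin{equation}\label{eq:ind}
c(D+\R_+w)=T_w(h_{r-1}(D))\qquad\text{for }D\subset H~.
\end{equation}

For $y\in H$ let $X_y=\langle w,\cdot\rangle y-\langle y,\cdot\rangle w$. Subtract \eqref{eq:proj} for $t$ and $-t$, divide by $2t$, and let $t\to0$. Since $N_t=N_{-t}$ and $X_yc$ is continuous, we get
$$ X_yc(N)=-\sum_{D\lessdot N}c(D+\R_+w)\langle y,u(D,N)\rangle=-(T_w\otimes y)(h_r(N)) $$
for simplicial $N\subset H$ and $y\in U$. Both sides vanish if $y\in H$ is orthogonal to $U$, so the identity holds for all $y\in H$. Thus $X_yc$ is standard on $H$, for every $c\in\cV$. The $X_y$ and their brackets span $\mathfrak{so}(m)$, so $Xc$ is standard on $H$ for all $X$ and all $c\in\cV$. Since $\omega\ne0$, the same is true of $c$. Hence $c=S_H(h_r)$ on each hyperplane $H$, where $S_H$ is unique modulo $q$ by Lemma \ref{lm:kernel}.

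\step{Step 6: the representation} Suppose that $c\ne0$. By Lemma \ref{lm:kernel}, $c$ is non-zero on some orthant. Complete its generators $u_1,\dots,u_r$ to an orthonormal basis, and rotate it by an angle $t$ in the plane of $u_i,u_j$. The value of $c$ is:
\begin{itemize}
\item a combination of $\cos2t$ and $\sin2t$ if $i<j\le r$, because $c$ is standard on hyperplanes;
\item a combination of $\cos t$ and $\sin t$ if $i\le r<j$, by \eqref{eq:ind} with $w$ another generator;
\item constant if $r<i<j$.
\end{itemize}
Therefore $\omega=4\binom r2+r(m-r)=r(r+m-2)$.

Let $H$ be the hyperplane orthogonal to $u_m$, and let $z=u_1+\sqrt{-1}\,u_2$. Since $q(z)=0$, the function $\Phi(g)=S_{gH}(gz)$ is well defined on $\SO(m)$. By Lemma \ref{lm:kernel}, the functional $S\mapsto S(z)$ is a finite combination of functionals $S\mapsto S(h_r(N))$ with $N\subset H$. So $\Phi$ is a combination of functions $g\mapsto c(gN)$, and is a matrix coefficient of $\rho$. It is non-zero, because a homogeneous polynomial which vanishes on the complex null vectors of a hyperplane is divisible by $q$ there. Under right multiplication by the rotations of the plane of $u_1,u_2$, it has weight $\pm r$.

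So the highest weight $(\lambda_1,\lambda_2,\dots)$ of $\rho$ has $\lambda_1\ge r$. Now $\omega=\sum_i\lambda_i(\lambda_i+m-2i)$, and all terms of this sum are non-negative. Hence the highest weight is $(r,0,\dots,0)$, and $\rho$ is the space of harmonic polynomials of degree $r$. There the vectors of weight $r$ form a line, as do those of weight $-r$. It follows that $\Phi(g)=T(gz)$ for a harmonic polynomial $T$ of degree $r$. On every hyperplane $H$, the polynomial $S_H-T$ then vanishes on the null vectors, and so is divisible by $q$. Thus $c=T(h_r)$.
\end{proof}

\subsection{Varying the base point.}

\begin{lemma}\label{lm:glue}
Let $r\le n$. A function on the $r$-dimensional cones in $W^*$ which is standard in each $x^\perp$ equals $T(h_r)$ for some $T\in S^rW$. Moreover $T$ is unique modulo $q$.
\end{lemma}

\begin{proof}
We work in the ring of real polynomials on $W^*$, where the points of $M$ have degree one. Let $T_x\in S^rW$ represent the function in $x^\perp$. If $x,y$ are linearly independent, then $x^\perp\cap y^\perp$ is Euclidean of dimension $n\ge r$. So Lemma \ref{lm:kernel} gives $T_x-T_y\in(q,x,y)$. For $n\ge2$ this ideal is prime, since a positive definite form in at least two variables is irreducible over $\R$. For $n=1$ we have $r\le1$, and we omit $q$ from all ideals. In both cases, if $x,x_1,\dots,x_l$ are in general position, primality gives
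\begin{equation}\label{eq:ideal}
\bigcap_{i=1}^l(q,x,x_i)=(q,x,x_1\cdots x_l)~.
\end{equation}

Choose $x_1,\dots,x_{r+1}$ in general position. Suppose that $T\equiv T_{x_i}$ modulo $(q,x_i)$ for $i\le l$. By \eqref{eq:ideal}, $T_{x_{l+1}}-T\equiv x_1\cdots x_lS$ modulo $(q,x_{l+1})$, for some $S$ of degree $r-l$. Adding $x_1\cdots x_lS$ to $T$ gives the congruences for $i\le l+1$. Continue until $l=r+1$.

For generic $x$ we then have $T_x-T\in(q,x,x_1\cdots x_{r+1})$. As the degree is $r$, this means $T_x-T\in(q,x)$. For any other $x$, repeat this last argument with $r+1$ generic points in place of the $x_i$.

Finally, if $T(h_r)=0$, then $T$ lies in the prime ideals $(q,x_i)$. Hence it lies in $(q,x_1\cdots x_{r+1})$, and so in $(q)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The tensor-valued formulas.}

\begin{proof}[Proof of Theorem \ref{tm:tensor}]
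Apply Proposition \ref{pr:pair} to the pair $(\pi_r,\nu^r)$, with $k=n-1-p$. This gives
$$ \sum_{F\in\cF_{p+2}}V'(F^*)\pi_r(F)=\sum_{G\in\cF_{p+r}}V'(G)\,(\nu^r*\gamma)(G,P)~, $$
which is $(S_{p,r})$ by Lemma \ref{lm:sym}(3).
\end{proof}

In the same way, the first pair in \eqref{eq:list} gives $(S_{p,0})$. Theorem \ref{tm:example} follows from $(S_{0,2})$, since $\nu(v_e,e)=(v_e\cos l_e-\bar v_e)/\sin l_e$, and similarly for $e^*$.

\subsection{Completeness.}

\begin{lemma}\label{lm:span}
Every $k$-pair $(b,a)$ with $a$ standard belongs to $\cS_k$. Moreover
$$ \dim\cS_k=\binom{n+k+2}{k+1}+\binom{n+k+1}{k}~. $$
\end{lemma}

\begin{proof}
By Lemma \ref{lm:glue}, the standard functions on cones of dimension at most $k+1$ form a space $\mathcal A$ isomorphic to $\bigoplus_{r\le k+1}S^rW/qS^{r-2}W$. Its dimension is $\dim S^{k+1}W+\dim S^kW$, which is the number stated.

Let $K\ne0$. Then $\sharp$ is invertible, so the map $\cS_k\to\mathcal A$, $(b,a)\mapsto a$, is onto. It remains to see that $b*\nu=0$ implies $b=0$. In a pyramid with base $F$ and apex $x$, the normals of the facets through $x$ lie in $T_xM$, and the normal of $F$ does not. So $b(F)=0$.

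Let $K=0$. The image of $\sharp$ is $\{x_0=0\}$, a complement of $\R o$. So the second members of the pairs \eqref{eq:list-e}, together with $\phi^0$, span $\mathcal A$. On the other hand $\phi^0$ is not the second member of any pair, since the $x_0$-component of (M) would read $0=V$. It remains to see that $b*\nu=0$ forces $b$ to be a multiple of $V$. The map $\cS_k\to\mathcal A$ then has kernel and cokernel of dimension one, and both statements follow.

The only linear relation between the facet normals of a simplex is $V*\nu=0$. So $b/V$ takes the same value on all facets of a $(k+1)$-simplex. Replacing vertices one at a time by generic points, we see that it is constant on $k$-simplices. After subtracting a multiple of $V$, we may assume that $b$ vanishes on simplices, which are the $k$-fold pyramids. Suppose that it vanishes on $(j+1)$-fold pyramids, where $j<k$, and let $F$ be a $j$-fold pyramid over $F_0$. A pyramid over $F$ has $j+1$ facets containing $F_0$, one of which is $F$, and their normals are linearly independent. Its other facets are $(j+1)$-fold pyramids. So $b(F)=0$, and descending induction on $j$ gives $b=0$.
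\end{proof}

\begin{proof}[Proof of Theorems \ref{tm:complete} and \ref{tm:euclid}]
Proposition \ref{pr:pair} maps $\bigoplus_{k=0}^{n-1}\cS_k$ to the space of tame local formulas. This map is injective, because $B$ determines each $b$, and $b$ determines $a$.

Let $(A,B)$ be a tame local formula; Lemma \ref{lm:sep} applies to it. Suppose that $B$ vanishes in dimensions less than $k$, which is no restriction for $k=0$. Proposition \ref{pr:lowest} gives a $k$-pair $(b,a)$. For $r\le k+1$ we have $\dim x^\perp=n+1\ge r+1$, so $a$ is standard by Proposition \ref{pr:comm} and Lemma \ref{lm:glue}. By Lemma \ref{lm:span}, $(b,a)\in\cS_k$. Subtracting the corresponding formula makes $B$ vanish in dimension $k$ as well.

After $n$ steps we have $B=0$. Then \eqref{eq:mink} says that $\pi*A=0$ on all $n$-dimensional polyhedra, and \eqref{eq:recover} gives $A=0$. So the map is onto. Finally,
$$ \sum_{k=0}^{n-1}\left(\binom{n+k+2}{k+1}+\binom{n+k+1}{k}\right)=\binom{2n+2}{n}-1+\binom{2n+1}{n-1}~. $$
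\end{proof}

\section{Non-convex polyhedra}

As with the formulas of \cite{SS2}, convexity can be removed by extending exterior angles additively. Consider a union of convex polyhedra which form a finite cell complex, and a deformation of this complex. Define integers $\mu(C)$ by requiring that $\sum_{C\supset F}\mu(C)=1$ for each cell $F$, so that the union has indicator function $\sum_C\mu(C)1_C$. Let $\kappa_d$ be the volume of the unit ball of $\R^d$. The normalized exterior angle at $F$ is
$$ \Gamma(F)=\sum_{C\supset F}\mu(C)\,\gamma(F,C)/\kappa_{\dim C-\dim F}~. $$

\begin{prop}
For $1\le r\le k+1\le n$,
$$ 2\pi\sum_{\dim F=k}\Gamma'(F)\,\pi_r(F)=\sum_{\dim G=k+2-r}V'(G)\sum_{H\supset G}\Gamma(H)\,\nu^r(G,H)~. $$
\end{prop}

\begin{proof}
Since $d\kappa_d=2\pi\kappa_{d-2}$, equation \eqref{eq:dVstar} for the cells gives $2\pi\Gamma'(F)=\sum_H\theta'(F,H)\Gamma(H)$. By Lemma \ref{lm:key}, $\pi_r*\theta'=V'*\nu^r$ on each cell $H$ of dimension $k+2$. Multiply by $\Gamma(H)$ and sum.
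\end{proof}

For the complex of faces of a convex polyhedron, this is a positive multiple of $(S_{n-1-k,r})$.

\section{Applications}\label{sec:appl}

\subsection{Recovering the vector-valued formulas.}

Formula $(S_{0,1})$ is formula $(E_0)$ of \cite{SS2}. Let $K=\pm1$ and $p\ge1$. For $H\in\cF_p$ and $G\in\cF_{p+1}$, Lemma \ref{lm:sym} gives
$$ (n-p+1)K\pi(H)=-\sum_{G\lessdot H}V(G)\nu(G,H)~,\qquad p\,\pi(G^*)=\sum_{H\gtrdot G}V(H^*)\nu(G,H)~. $$
Differentiate these identities and substitute them in $(E_p)$. The unit vector $\nu=\nu(G,H)$ satisfies $\Pi_G\nu=0$ and $\Pi_H\nu'=\Pi_G\nu'$, so the terms in $\nu'$ cancel. What is left is $p$ times $(S_{p,1})$. The four-term formula $(K_p)$ of \cite{SS2} is the combination $p\,(S_{p,1})-(n-p+1)K(S_{p-2,1})$; in particular its two halves vanish separately.

\subsection{A characterization of the scalar formulas.}

\begin{cor}
Let $K\in\{-1,0,1\}$. A tame local Schl\"afli formula whose coefficients are invariant under isometries is a linear combination of $(S_{0,0}),\dots,(S_{n-1,0})$.
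\end{cor}

\begin{proof}
Each of its components $(b,a)\in\cS_k$ is invariant, since $b$ determines $a$. Reversing one generator of an orthant changes the sign of a standard function. So $a$ vanishes on cones of positive dimension, by Lemma \ref{lm:kernel}. The proof of Lemma \ref{lm:span} then shows that $(b,a)$ is a multiple of the first pair in \eqref{eq:list}.
\end{proof}

\subsection{Formulas which are not tame.}

\begin{prop}\label{pr:wild}
For $K=1$ and $n\ge2$, there are local Schl\"afli formulas which are not linear combinations of components of the $(S_{p,r})$.
\end{prop}

\begin{proof}
Let $\partial$ be a non-zero derivation of the field $\R$, and put $\delta(t)=-\partial(\cos t)/\sin t$ for $0<t<\pi$. Applying $\partial$ to the coordinates of the vertices of a convex polygon in $S^2$ defines a first-order deformation. The cosines of the lengths and angles are algebraic functions over $\mathbb Q$ of those coordinates, so $l_e'=\delta(l_e)$ and $\theta_v'=\delta(\theta_v)$. By $(S_{0,1})$, every convex spherical polygon $Q$ satisfies
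$$ \sum_e\delta(l_e)\,\nu(e,Q)=\sum_v\delta(\theta_v)\,v~. $$
Put $b(e)=\delta(l_e)$. Let $a$ take the value $\delta(t)$ on $2$-dimensional cones of angle $t$, and the value $0$ on other cones. The identity above is (M). Since $\delta(\pi-t)=-\delta(t)$, it is also \eqref{eq:comm}. So $(b,a)$ is a $1$-pair, and it gives a local formula. The function $\delta$ is not zero, but it vanishes whenever $\cos t$ is algebraic. Hence $b$ is discontinuous, unlike the coefficients of the $(S_{p,r})$.
\end{proof}

\subsection{Possible extensions.}

We have not classified the formulas which are not tame. Section \ref{sec:loc} reduces that problem to the study of arbitrary $k$-pairs, and one may ask whether all of them are built from standard functions and derivations. We also do not know whether local boundedness can be replaced by Borel measurability.

\end{document}
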